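\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ask}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
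\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}

\title[Lie groups definable in a given o-minimal structure]{Lie groups definable in a given o-minimal structure, and their elementary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each o-minimal expansion of the real field we determine the Lie groups definable in it, up to Lie isomorphism. We also determine which Lie groups with finitely many components are elementarily equivalent to a group definable in some o-minimal structure, and which to a semialgebraic group.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Pillay \cite{Pi}, a group definable in an o-minimal expansion $\M$ of the real field carries a canonical Lie group structure. An \emph{$\M$-copy} of a Lie group $G$ is a group definable in $\M$ and Lie isomorphic to $G$.

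Conversano, Onshuus and Starchenko \cite{COS} showed that a connected solvable Lie group has a copy in some $\M$ exactly when it has a closed, cocompact, normal, simply connected, completely solvable subgroup. Their copy lies in $\RR_{an,exp}$. After further work of Onshuus and Post \cite{OP}, the criterion was extended to all Lie groups by Conversano, Onshuus and Post \cite{COP}, who also found a copy in $\RR_{exp}$. These results let the structure vary, and they require the isomorphism to respect the topology. This leaves two questions.

\begin{ask}\label{ask:fixed}
Given $\M$, which Lie groups have an $\M$-copy? In particular, which Lie groups have a semialgebraic copy?
\end{ask}

\begin{ask}\label{ask:abstract}
Which Lie groups are abstractly isomorphic, or just elementarily equivalent, to a group definable in an arbitrary o-minimal structure?
\end{ask}

We answer the first question for every $\M$, and the second for all groups with finitely many components. Let $G$ be a Lie group with Lie algebra $\fg$ and solvable radical $R$. Consider the following conditions.
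\begin{enumerate}[leftmargin=4em]
\item[(A)] $G$ and the center of $G^0$ have finitely many components.
\item[(B)] The closure of $[R,R]$ is torsion-free.
\item[(B$'$)] The group $[R,R]$ is torsion-free.
\item[(C$_\M$)] The matrix group $\Ad(G)\subseteq\GL(\fg)$ is definable in $\M$.
\end{enumerate}

We first prove (Theorem \ref{thm:fixed}) that \emph{$G$ has an $\M$-copy if and only if it satisfies} (A), (B) \emph{and} (C$_\M$). The theorem also gives an explicit form of this criterion. It shows that the answer depends only on whether $\M$ defines the exponential function and on which power functions it defines. For example, every group definable in $\RR_{an}$ has a semialgebraic copy.

We then prove (Theorem \ref{thm:abstract}) that \emph{a Lie group with finitely many components is elementarily equivalent to a group definable in some o-minimal structure if and only if it satisfies} (A), (B$'$) \emph{and} (C$_{\RR_{exp}}$). In that case it is abstractly isomorphic to a group definable in $\RR_{exp}$. This class is strictly larger than the class of \cite{COP}. The analogous statement holds for semialgebraic groups.

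One would then expect (A), (B$'$) and (C$_\M$) to characterize the Lie groups abstractly isomorphic to $\M$-definable groups, for every $\M$. This is false (Example \ref{ex:derivation}). We do not have a classification up to abstract isomorphism for structures that define an irrational power but not the exponential.

\medskip

When $\M$ defines the exponential, the explicit criterion of Theorem \ref{thm:fixed} is the theorem of \cite{COP}. Semialgebraic copies of definable groups were known to exist in the nilpotent case \cite{Co1} and for central extensions of semisimple groups \cite{HPP,COP}. Peterzil, Pillay and Starchenko \cite{PPS02} proved that definable \emph{matrix} groups can be defined using only powers or the exponential, and Lemma \ref{lem:linear} is a form of their result. Definability of Lie isomorphisms is studied in \cite{On}. Concerning Question \ref{ask:abstract}, Conversano and Mamino \cite{CM} showed that a connected Lie group, as a pure group, can interpret $(\RR,+,\cdot,\ZZ)$.

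\subsection{The structure of the paper}

Section \ref{sec:prelim} fixes notation and lists the results we quote.

Section \ref{sec:fixed} answers Question \ref{ask:fixed}.

Section \ref{sec:tame} derives the necessary conditions for Question \ref{ask:abstract} from the first-order theory of the group. The main difficulty is that a copy of $\CC$ interpreted in the group need not come with a definable topology.

Section \ref{sec:abstract} passes from (B$'$) to (B) by changing the topology, and answers Question \ref{ask:abstract}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie groups}

Lie groups are real and second countable, and Lie algebras are denoted by the corresponding German letters. An \emph{analytic subgroup} is a connected immersed Lie subgroup with its own Lie topology. A Lie algebra is \emph{completely solvable} if it is solvable and every $\ad X$ has only real eigenvalues. The same term is used for connected groups with such a Lie algebra.

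\begin{fact}[See \cite{Iw,Ho}, and \cite{BS} for (2)]\label{fact:compact}
Let $G$ be a Lie group with finitely many components.
\begin{enumerate}
\item Every compact subgroup lies in a maximal compact subgroup $K$. Multiplication identifies $G$, as a manifold, with the product of $K$ and finitely many subgroups isomorphic to $\RR$. If $B$ is a closed connected normal subgroup, then $KB/B$ is maximal compact in $G/B$.
\item $K$ has a finite subgroup that meets every component of $G$.
\item If $G$ is connected and $B$ is a closed normal subgroup, then $B/B^0$ is a finitely generated abelian group.
\end{enumerate}
\end{fact}

\begin{fact}[See \cite{Mo,BM} and {\cite[Chapter VII, \S3]{Bou}}]\label{fact:mostow}
A completely reducible group of automorphisms of a real Lie algebra preserves a Levi subalgebra. If the algebra is solvable, the group also preserves a Cartan subalgebra, and all Cartan subalgebras are conjugate.
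\end{fact}

We call an analytic subgroup of $\GL_n(\RR)$ \emph{triangular} if it is upper triangular in some real basis.

\begin{fact}[See {\cite[Section 3]{COS}}]\label{fact:triangular}
A triangular group $H$ is closed and torsion-free, and $\exp\colon\fh\to H$ is a diffeomorphism definable in $\RR_{exp}$. Every simply connected completely solvable group is Lie isomorphic to a triangular group.
\end{fact}

The following notation is used throughout. For a Lie group $G$, let $R$ be its connected solvable radical, $Z$ the center of $G^0$, and $T_0$ the maximal torus of $Z^0$. Put
\[ \fw=\ft_0\cap[\fg,\fg]. \]
By Lie's theorem $\Ad(R)$ is triangular in some basis of $\fg\otimes\CC$. Its diagonal entries $\chi\colon R\to\CC^*$ are the \emph{weights}. Every nontrivial weight occurs in $[\fr,\fr]\otimes\CC$. The nilradical $N$ is the identity component of the common kernel of the weights. Let $E$ be the identity component of the subgroup of $R$ on which all weights are real. It is closed, normal in $G$ and completely solvable. We have $Z^0\subseteq N\subseteq E$ and $[\fg,\fr]\subseteq\fn$.

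\begin{lemma}\label{lem:E}
Let $G$ have finitely many components. Then $\fw=\ft_0\cap[\fr,\fr]$, and $T_0$ is the maximal compact subgroup of $E$. Moreover, the following are equivalent.
\begin{enumerate}
\item $G$ satisfies \textup{(B)}.
\item $\fw=0$.
\item $E=H\times T_0$, where $H$ is closed, simply connected and normal in $G$, and contains $[R,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\fg,\fg]\cap\fr=[\fg,\fr]$. As a module over the semisimple algebra $\fg/\fr$, the space $\fr/[\fr,\fr]$ is the direct sum of its invariants and $[\fg,\fr]/[\fr,\fr]$. Since $\ft_0$ is central, it follows that $\fw\subseteq[\fr,\fr]$.

A maximal compact subgroup of $E$ is connected, and it has trivial image in the triangular group $\Ad(E)$. So it equals $T_0$. By Fact \ref{fact:compact}, $E/T_0$ is simply connected.

The closure of $\exp\fw$ is a torus, so (1) implies (2). Assume (2). The group $G$ acts on $\fe/[\fg,\fr]$ through a finite quotient. Hence $\ft_0$ has a $G$-invariant complement $\fh\supseteq[\fg,\fr]$ in $\fe$. The corresponding analytic subgroup $H$ covers $E/T_0$, so it maps isomorphically onto it. This gives (3). Finally, (3) implies (1) because $H$ is torsion-free.
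\end{proof}

\begin{definition}
Let $\Lambda$ be a subfield of $\RR$. A completely solvable Lie algebra $\fh$ with nilradical $\fm$ is \emph{$\Lambda$-algebraic} if $\fh=\fm+\fd$, where $\fd$ is an abelian subalgebra spanned by elements $X$ such that $\ad_\fh X$ is diagonalizable with eigenvalues in $\Lambda$.
\end{definition}

\subsection{Groups and fields definable in o-minimal structures}

Definability allows parameters, and o-minimal structures are densely ordered. The letter $\M$ always denotes an o-minimal expansion of the real field. Its \emph{field of exponents} $\Lambda(\M)$ is the set of $\lambda\in\RR$ for which $x\mapsto x^\lambda$ is definable on $\RR^{>0}$.

For a field $\Lambda\subseteq\RR$, let $\RR^\Lambda$ be the real field expanded by the powers $x^\lambda$ with $\lambda\in\Lambda$. By \cite{Mi}, $\RR^\Lambda$ does not define the exponential and has field of exponents $\Lambda$, and $\Lambda(\RR_{an})=\QQ$.

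\begin{fact}[See \cite{Pi,OPP,PPS02}]\label{fact:real}
A group definable in $\M$ is a Lie group with finitely many components, by means of a finite definable atlas. Its identity component and its adjoint representation are definable. Definable subgroups are closed, and definable homomorphisms are continuous. Compact subgroups and semisimple analytic subgroups of $\GL_n(\RR)$ are semialgebraic.
\end{fact}

By \cite{EPR}, a group interpretable in an o-minimal structure is definably isomorphic to a definable one. We therefore need not distinguish the two notions for groups or fields.

\begin{fact}\label{fact:groups}
Let $G$ be a group definable in an o-minimal structure.
\begin{enumerate}
\item $G$ has the descending chain condition on definable subgroups \cite{Pi}.
\item If $G$ is torsion-free, then it is definably connected and its definable quotients are torsion-free \cite{PS05}.
\item Suppose $G$ is solvable and has no proper definable subgroup of finite index. Then $[G,G]$ is definable \cite{BJO}. Also, $G$ has a definable normal torsion-free subgroup whose quotient is abelian and definably compact \textup{(}\cite{CP}; see also \cite[Section 2]{Co2}\textup{)}.
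\end{enumerate}
\end{fact}

\begin{fact}\label{fact:fields}
Let $\mathcal N$ be an o-minimal structure.
\begin{enumerate}
\item An algebraically closed field $K$ definable in $\mathcal N$ has a definable real closed subfield $L$ such that $K=L(i)$ and the structure induced on $L$ is o-minimal \cite{PSte}. If $X\subseteq K$ is definable in $\mathcal N$, infinite and coinfinite, then $L$ is definable in $(K,+,\cdot,X)$ \textup{(}\cite{PS01}, extending \cite{Ma}\textup{)}.
\item If $\mathcal N$ expands a real closed field, then every definable real closed field is definably isomorphic to that field \cite{OPP}.
\end{enumerate}
\end{fact}

\section{Definability in a given structure is decided by the adjoint group}\label{sec:fixed}

In this section we fix $\M$ and write $\Lambda=\Lambda(\M)$. Definable means definable in $\M$. We begin with the description of matrix groups that we need (compare \cite{PPS02}).

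\begin{lemma}\label{lem:linear}
A connected solvable definable group $B\subseteq\GL_n(\RR)$ has a triangular normal subgroup $B_1$ with $B/B_1$ compact. If $\M$ does not define the exponential, then the Lie algebra of $B_1$ is spanned by an ideal of nilpotent matrices together with commuting diagonalizable matrices whose eigenvalues lie in $\Lambda$.
\end{lemma}

\begin{proof}
Let $B_1$ be the torsion-free subgroup given by Fact \ref{fact:groups}(3), and triangularize it over $\CC$. Each diagonal entry maps $B_1$ onto a connected definable torsion-free subgroup of $\CC^*$. This image is not a spiral, since a spiral meets $\RR$ in an infinite discrete set. So it lies in $\RR^{>0}$, and $B_1$ is triangular.

The identity component of the real Zariski closure of $B_1$ has the form $\hat B=\hat U\rtimes\hat D$. Here $\hat U$ is unipotent, and $\hat D$ consists of positive diagonal matrices in a suitable basis. Moreover $[\hat B,\hat B]=[B_1,B_1]$. The group $U_1=B_1\cap\hat U$ is connected by Fact \ref{fact:groups}(2), and it contains $[\hat B,\hat B]$. Thus $\hat B/U_1=V\times\hat D$, where $V=\hat U/U_1$ is semialgebraically isomorphic to a vector space. The subgroup $B_1/U_1$ is the graph of a definable homomorphism $f\colon D\to V$, for some connected definable $D\subseteq\hat D$.

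A suitable coordinate projection maps $D$ isomorphically onto a power of $\RR^{>0}$. Hence $D$ is the product of the images of finitely many definable homomorphisms
\[ \theta(t)=\diag(t^{\lambda_1},\dots,t^{\lambda_n}), \]
and all their exponents lie in $\Lambda$. For each of them, $f(\theta(t))=(\log t)v$ for some $v\in V$. If the exponential is not definable, then $v=0$. In that case $B_1=U_1\rtimes D$, as required.
\end{proof}

The next two lemmas construct the copy. The first paragraph of the next proof follows \cite{COP}.

\begin{lemma}\label{lem:H}
Let $H$ be simply connected and completely solvable, and let $P\subseteq\Aut(\fh)=\Aut(H)$ be a completely reducible semialgebraic group. Suppose that $\M$ defines the exponential or that $\fh$ is $\Lambda$-algebraic. Then $H$ has an $\M$-copy on which $P$ acts definably.
\end{lemma}

\begin{proof}
If the exponential is definable, use Fact \ref{fact:triangular} to transport the group law of $H$ to $\fh$. In this copy $P$ acts linearly.

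Now let $\fh=\fm+\fd$ be $\Lambda$-algebraic. After discarding some generators of $\fd$, the sum is direct. The centralizer of $\fd$ is $\fc=\fd\oplus(\fc\cap\fm)$, which is nilpotent. It is the zero weight space of $\fd$, so it is its own normalizer. Thus $\fc$ is a Cartan subalgebra. By Fact \ref{fact:mostow}, after conjugating $\fd$ we may assume that $P$ preserves $\fc$.

For $X\in\fd$ and $Y\in\fc\cap\fm$, the Jordan decomposition of $\ad(X+Y)$ is $\ad X+\ad Y$. So the $\ad$-semisimple elements of $\fc$ form the space $\fd\oplus\fz$, where $\fz$ is the center of $\fh$. This space is therefore $P$-invariant. Replace $\fd$ by a $P$-invariant complement of $\fz$ in it. The new $\fd$ is still an abelian complement of $\fm$, and $\ad\fd$ is unchanged.

The group $D=\exp(\ad\fd)\subseteq\GL(\fh)$ is definable using powers with exponents in $\Lambda$. The Campbell--Hausdorff product $*$ on $\fm$ is polynomial. Hence $(\fm,*)\rtimes D$ is a definable simply connected group with Lie algebra $\fh$. An element $p\in P$ acts on it by $(Y,d)\mapsto(pY,pdp^{-1})$.
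\end{proof}

Levi subgroups may have infinite center and need not be closed. We handle this with cocycles of finite image, an idea from \cite[Section 8]{HPP} that is also used in \cite{COP}.

\begin{lemma}\label{lem:glue}
Let $G$ satisfy \textup{(A)}. Let $S$ be a Levi subgroup of $G^0$, and let $F$ be a finite subgroup that normalizes $S$ and meets every component of $G$. If $R$ has an $\M$-copy on which the semialgebraic group $Q=\Ad(SF)$ acts definably, then $G$ has an $\M$-copy.
\end{lemma}

\begin{proof}
Identify $R$ with its copy. Let $\tilde Q=S\rtimes F$, and let $j\colon\tilde Q\to G$ be the natural map, so that $G=R\,j(\tilde Q)$. Let $\bar Q$ be the image of $Q$ in $\GL(\fg/\fr)$. Both maps $\tilde Q\to Q\to\bar Q$ are coverings. The second is semialgebraic, hence finite. Let $\pi$ be their composite and $\Gamma$ its kernel.

The group $\Gamma_0=j^{-1}(R)$ is contained in $\Gamma$. A subgroup of finite index in $\Gamma$ lies in $S\cap\ker\Ad\subseteq Z$. Since $Z^0\subseteq R$ has finite index in $Z$, the quotient $\Gamma/\Gamma_0$ is finite. Choose representatives $\gamma_1,\dots,\gamma_k$ for it.

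Partition $\bar Q$ into finitely many semialgebraic cells. Cells are contractible, so $\pi$ has a section $\sigma$ that is continuous on each cell. Put $X=\{1,\dots,k\}\times\bar Q$ and $\tau(i,q)=\gamma_i\sigma(q)$. Then
\[ \Phi\colon R\times X\to G,\qquad \Phi(r,x)=r\,j(\tau(x)), \]
is a bijection.

On each cell, the map $x\mapsto\Ad(j(\tau(x)))$ is a continuous section of $Q\to\bar Q$. Its image is a component of the preimage of that cell, so the map is semialgebraic. Thus ${}^xr=j(\tau(x))\,r\,j(\tau(x))^{-1}$ is a definable function of $(x,r)$.

On the semialgebraic set $\{(x,y,z)\in X^3:\pi\tau(x)\,\pi\tau(y)=\pi\tau(z)\}$, the function $\tau(x)\tau(y)\tau(z)^{-1}$ takes values in the discrete group $\Gamma$. It is continuous on the intersection of this set with any product of three cells. Therefore it has finite image and semialgebraic fibers. For given $x,y$, exactly one $z=x\circ y$ gives a value in $\Gamma_0$. Let $c(x,y)\in R$ be the image of that value under $j$. Both $\circ$ and $c$ are definable, and $\Phi$ carries the definable operation
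\[ (r,x)(r',y)=(r\cdot{}^xr'\cdot c(x,y),\ x\circ y) \]
to the product of $G$. Finally, $\Phi$ is a Borel isomorphism of groups between two Lie groups, so it is a Lie isomorphism.
\end{proof}

We are ready to answer Question \ref{ask:fixed}.

\begin{theorem}\label{thm:fixed}
Let $\M$ be any o-minimal expansion of the real field. For a Lie group $G$ with solvable radical $R$, the following are equivalent.
\begin{enumerate}
\item $G$ is Lie isomorphic to a group definable in $\M$.
\item $G$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C$_\M$)}.
\item $G$ satisfies \textup{(A)}, and $R$ has a closed normal simply connected completely solvable subgroup $H$ with $R/H$ compact. In addition, either $\M$ defines the exponential or $\fh$ is $\Lambda(\M)$-algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Assume that $G$ is definable. Fact \ref{fact:real} gives (A) and (C$_\M$). The group $R$ is definable, being the identity component of the kernel of the action on $\fg/\fr$. By Fact \ref{fact:groups}(3), $[R,R]$ lies in a closed torsion-free subgroup.

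\smallskip
$(2)\Rightarrow(3)$. The group $B=\Ad(R)$ is the identity component of the kernel of the action of $\Ad(G)$ on $\fg/\fr$, so it is definable. Take $B_1$ from Lemma \ref{lem:linear}. Then $B_1\subseteq\Ad(E)$ with compact quotient. As $\Ad(E)$ has no nontrivial compact subgroup, Fact \ref{fact:compact} gives $B_1=\Ad(E)$. The map $R/E\to B/B_1$ has finite kernel by (A), so $R/E$ is compact. Write $E=H\times T_0$ as in Lemma \ref{lem:E}. Then $R/H$ is compact.

Suppose the exponential is not definable. Lemma \ref{lem:linear} describes $\ad_\fg\fh=\ad_\fg\fe$. The preimage in $\fh$ of its ideal of nilpotent matrices is a nilpotent ideal. Lift the diagonalizable generators to $\fh$. If $X,Y$ are two of these lifts, then $[X,Y]$ is central, so $(\ad X)^2Y=0$. Since $\ad X$ is diagonalizable, $[X,Y]=0$. Thus $\fh$ is $\Lambda$-algebraic.

\smallskip
$(3)\Rightarrow(1)$. The compact connected solvable group $R/H$ is abelian, so $[R,R]\subseteq H$. This gives (B). It also shows that all weights are real on $H$. Hence $H\subseteq E$, and $E=H\times T_0$ by Fact \ref{fact:compact} and Lemma \ref{lem:E}. In particular $H\cong E/T_0$. By Lemma \ref{lem:E} we may therefore assume that $H$ is normal in $G$.

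Let $T$ be a maximal compact subgroup of $R$. It is a torus, and $R=H\rtimes T$. Choose a maximal compact subgroup $K\supseteq T$ of $G$. Then $T=K\cap R$ is normal in $K$. Choose a $K$-invariant Levi subalgebra $\fs$, and a finite subgroup $F\subseteq K$ meeting every component. Since $[\ft,\fs]\subseteq\fs\cap\fr=0$, the groups $S$ and $T$ commute. Both are normalized by $F$. Consequently $P=\Ad(STF)|_\fh$ is a completely reducible semialgebraic group.

Take the copy of $H$ given by Lemma \ref{lem:H}, and identify $T$ with a power of $\mathrm{SO}_2(\RR)$. The homomorphism $T\to P$ is semialgebraic, because its graph is a compact matrix group. The same holds for every Lie automorphism of $T$. So $H\rtimes T$ is an $\M$-copy of $R$. The group $\Ad(SF)$ acts on $H$ through $P$ and on $T$ through its finite group of components. This action is definable, and Lemma \ref{lem:glue} applies.
\end{proof}

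\begin{corollary}\label{cor:powers}
\leavevmode
\begin{enumerate}
\item If $\M$ does not define the exponential, then every group definable in $\M$ has an $\RR^{\Lambda(\M)}$-copy. In particular, every group definable in $\RR_{an}$ has a semialgebraic copy.
\item If $G$ has a copy in some o-minimal expansion of the real field, then $\M_G=(\RR,+,\cdot,\Ad(G))$ is the least such expansion. It has the same definable sets as either $\RR_{exp}$ or $\RR^{\Lambda_0}$, for some finitely generated field $\Lambda_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from condition (3) of the theorem. The theorem also shows that $\M_G$ is the least expansion with a copy of $G$, and that it is a reduct of $\RR_{exp}$. If it does not define the exponential, then $\fh$ is $\Lambda_0$-algebraic for a finitely generated field $\Lambda_0\subseteq\Lambda(\M_G)$. So $G$ has a copy in the reduct $\RR^{\Lambda_0}$ of $\M_G$.
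\end{proof}

\section{Tame solvable Lie groups are completely solvable by compact}\label{sec:tame}

\begin{definition}
A structure in a finite language is \emph{tame} if it is elementarily equivalent to a structure interpretable in an o-minimal structure. It is \emph{semialgebraically tame} if the o-minimal structure can be taken to be a pure real closed field.
\end{definition}

A tame structure has an elementary extension interpretable in an $\omega$-saturated o-minimal structure, and similarly in the semialgebraic case. It follows that both properties pass to structures interpretable with parameters. It also follows that tame groups have the descending chain condition on definable subgroups.

In this section a Lie group is regarded as a pure group, and \emph{definable} refers to the language of groups.

\begin{lemma}\label{lem:basic}
Let $G$ be a tame Lie group with finitely many components.
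\begin{enumerate}
\item $G^0$ is definable.
\item A definable closed normal subgroup $B$ of $G^0$ has finitely many components, and $B^0$ is definable.
\item $R$ and $[R,R]$ are definable, and $G$ satisfies \textup{(A)} and \textup{(B$'$)}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{fact:compact}, for each connected Lie group there is a $k$ such that every element is a product of $k$ exponentials. So, for every $m\geq1$, every element is a product of $k$ $m$-th powers. Taking $m=|G/G^0|$ proves (1).

For (2), choose such a $k$ for $B^0$. The group $B/B^0$ is finitely generated abelian. The products of $k+1$ $m$-th powers in $B$ form the preimage of $m(B/B^0)$, which is therefore definable. The chain condition forces $B/B^0$ to be finite. Now apply (1) to $B$.

Applying (2) to $Z$ gives (A). By the chain condition, each subgroup of a tame group lies in a smallest definable subgroup, its hull, and all centralizers are definable. So the hull of an abelian normal subgroup is abelian and normal. By induction on the derived length, the hull $\tilde R$ of $R$ in $G^0$ is solvable and normal. Then $\tilde R/R$ is a discrete subgroup of the semisimple group $G^0/R$. Hence $\tilde R$ is closed, and $R=\tilde R^0$ is definable by (2).

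Let $R^*\succeq R$ be definable in an $\omega$-saturated o-minimal structure. It is solvable. By the statement about powers, it has no proper subgroup of finite index. Fact \ref{fact:groups}(3) shows that $[R^*,R^*]$ is torsion-free and definable. This gives (B$'$). By saturation there is an $l$ such that every product of $l+1$ commutators in $R^*$ is a product of $l$ commutators. The same then holds in $R$, so $[R,R]$ is definable.
\end{proof}

For the rest of the section, $R$ is a tame connected solvable Lie group. Put $U=[R,R]$ and $\rho(g)=\Ad(g)|_\fu$. The analytic subgroup $U$ is nilpotent and torsion-free, so $\exp\colon\fu\to U$ is a bijection. By the inverse Campbell--Hausdorff formula \cite[Chapter 10]{Kh}, $\exp(X+Y)$ is a fixed product of rational powers of iterated commutators in $\exp X$ and $\exp Y$. Hence the additive group $\fu$ and the action $\rho$ are definable. The formulas involved depend only on bounds for the commutator width of $R$ and the nilpotency class of $U$. In particular, the relation
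\begin{equation}\label{eq:poly}
p(\rho(g_1),\dots,\rho(g_l))=0
\end{equation}
is definable for each noncommutative polynomial $p$ over $\ZZ$.

For a weight $\chi$, let $K_\chi\in\{\RR,\CC\}$ be the real span of $\chi(R)$. The next lemma is a variant of the usual way of obtaining a field from a solvable group.

\begin{lemma}\label{lem:interpret}
For each nontrivial weight $\chi$, the field $K_\chi$ can be interpreted in $R$ so that $\chi\colon R\to K_\chi$ is definable.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the real algebra spanned by $\rho(R)$. Let $I$ be its ideal spanned by the differences $\rho(g)-\rho(h)$. Since $R$ is connected, the images of the differentials of $\rho$ at suitable points $g_1,\dots,g_k$ span $I$. Hence
\[ \Omega=\Big\{\sum_{i=1}^k\big(\rho(x_i)-\rho(g_i)\big):x_1,\dots,x_k\in R\Big\} \]
is a neighborhood of $0$ in $I$.

Each weight of $\rho$ extends to a homomorphism of real algebras $\mathcal A\to\CC$. Two weights have the same kernel only if they are equal or conjugate. As $\chi$ is nontrivial, $\chi(I)=K_\chi$. By the Chinese remainder theorem and rescaling, there is $b\in\Omega$ such that $\chi(b)\neq0$ and $\chi'(b)=0$ for all weights $\chi'\neq\chi,\bar\chi$ of $\rho$. For $a\in\mathcal A$ we then have
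\[ \chi(a)=0\iff(ab)^{\dim\fu}=0. \]
By \eqref{eq:poly}, every polynomial relation over $\ZZ$ among values of $\chi$ is definable.

The set $\chi(\Omega)$ is a neighborhood of $0$ in $K_\chi$. So each element of $K_\chi$ is a fraction $\chi(a)/\chi(a')$ with $a,a'\in\Omega$, and is coded by a tuple in $R^{2k}$. Equality, addition, multiplication and the graph of $\chi$ are polynomial relations in these codes.
\end{proof}

We regard the fields $K_\chi$ as separate sorts, since we are not given definable isomorphisms between them. The next two lemmas deal with a sort in which $\RR$ is not definable.

\begin{lemma}\label{lem:arc}
Suppose $(\CC,+,\cdot,X)$ is tame, where both $X\subseteq\CC$ and its complement contain a smooth arc. Then $\RR$ is definable in this structure.
\end{lemma}

\begin{proof}
Pass to an elementary extension $(K,+,\cdot,X^*)$ definable in an o-minimal structure. By Fact \ref{fact:fields}(1), it defines a real closed subfield of index two. By cell decomposition over this subfield, one of $X^*$ and its complement contains a disc.

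These properties are first-order in the parameters used. So our structure defines a real closed subfield $L$ with $\CC=L(i)$, such that some $L$-disc is disjoint from $X$ or from its complement. This disc is then disjoint from a smooth arc $\gamma$. It remains to show that $L=\RR$.

Call a set \emph{$L$-bounded} if its coordinates in $L\oplus Li$ are bounded in the order of $L$. If $c$ is the center of the disc, the smooth arc $\beta=1/(\gamma-c)$ is $L$-bounded. So is the set $\beta+i\beta$, which has Euclidean interior by the inverse function theorem. After a translation we obtain an $L$-bounded Euclidean neighborhood $W$ of $0$.

If $z\notin L$, then $z+\varepsilon W$ is disjoint from $L$ for all small enough positive $\varepsilon\in L$. This set is a Euclidean neighborhood of $z$. Thus $L$ is a proper closed subfield of $\CC$, so $L=\RR$.
\end{proof}

\begin{lemma}\label{lem:moebius}
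Let $K_1,K_2$ be copies of $\CC$ interpreted in a tame structure, and suppose that $\RR\subseteq K_1$ is not definable. Let $\phi\colon K_1^*\to K_2^*$ be a definable continuous homomorphism with finite kernel. Then $\phi(z)$ is an integer power of $z$ or of $\bar z$.
\end{lemma}

\begin{proof}
Write $\phi(z)=z^m|z|^s$ with $m\in\ZZ$ and $s\in\CC$. The M\"obius map $h(z)=(2z+1)/(z+2)$ preserves the unit circle. Choose an irreducible polynomial $P$ with $P(z^m,h(z)^m)=0$ identically. Let $O=\CC\setminus\{0,-2,-1/2\}$. The definable set
\[ X=\{z\in O:P(\phi(z),\phi(h(z)))=0\}\subseteq K_1 \]
is closed in $O$ and contains the unit circle. By Lemma \ref{lem:arc} its complement contains no arc. Hence $X=O$.

So $(\phi,\phi\circ h)$ maps $O$ into a complex algebraic curve. All but finitely many points go to the smooth part of the curve, on which the form $dx\wedge dy$ vanishes. Therefore $d\phi\wedge d(\phi\circ h)=0$ on $O$.

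Put $\alpha=m+s/2$ and $\beta=s/2$, so that $d\phi/\phi=\alpha\,dz/z+\beta\,d\bar z/\bar z$. With
\[ w=\frac{zh'(z)}{h(z)}=\frac{3z}{(2z+1)(z+2)} \]
we obtain
\[ 0=\frac{d\phi}{\phi}\wedge\frac{d(\phi\circ h)}{\phi\circ h}
=\alpha\beta\,(\bar w-w)\,\frac{dz\wedge d\bar z}{|z|^2}. \]
The function $w$ is not real-valued, so $\alpha\beta=0$. Thus $\phi(z)=z^m$ or $\phi(z)=\bar z^{-m}$.
\end{proof}

\begin{theorem}\label{thm:tame}
Let $R$ be a tame connected solvable Lie group.
\begin{enumerate}
\item $R/E$ is compact.
\item If $R$ is semialgebraically tame, then $\Ad(R)\subseteq\GL(\fr)$ is semialgebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A$ be the quotient of $R$ by the common kernel of the weights. This kernel is definable. By Lemma \ref{lem:basic}, the covering $R/N\to A$ is finite.

We form a finite list of definable continuous homomorphisms $\psi_i\colon A\to C_i$. A nontrivial weight $\chi$ contributes
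\begin{itemize}
\item $\chi\colon A\to\RR^{>0}$, if $K_\chi=\RR$;
\item $|\chi|\colon A\to\RR^{>0}$ and $\chi/|\chi|\colon A\to S^1$, if $K_\chi=\CC$ and $\RR\subseteq K_\chi$ is definable;
\item $\chi\colon A\to\CC^*$, otherwise.
\end{itemize}
The $\psi_i$ have trivial common kernel. Their targets have the following property.
\begin{enumerate}[leftmargin=3em]
\item[$(*)$] A definable subgroup of $C_i$ that contains a nontrivial one-parameter subgroup equals $C_i$.
\end{enumerate}
This is clear if $\dim C_i=1$. If $C_i=\CC^*$, a proper such subgroup and one of its cosets would both contain arcs, contrary to Lemma \ref{lem:arc}. Note also that definable discrete subgroups of $A$ and of $C_i$ are finite, by Lemma \ref{lem:basic}.

Choose a minimal set $J$ of indices such that $\bigcap_{i\in J}\ker\psi_i$ is discrete. For $i\in J$, let $A_i$ be the identity component of $\bigcap_{l\in J\setminus\{i\}}\ker\psi_l$. It is definable and nontrivial. The map $\psi_i\colon A_i\to C_i$ has finite kernel, say of order $k_i$, and it is onto by $(*)$. Comparing Lie algebras, we see that $A$ is the product of the subgroups $A_i$. The rule $\theta_i(\psi_i(a))=a^{k_i}$, for $a\in A_i$, gives a definable continuous surjective homomorphism $\theta_i\colon C_i\to A_i$.

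Consider $\phi=\psi_l\circ\theta_i\colon C_i\to C_l$, where $i\in J$ and $l$ is arbitrary. If $\phi$ is nontrivial, then by $(*)$ it is onto and its kernel is discrete, hence finite. So $C_i$ and $C_l$ are both $\RR^{>0}$, both $S^1$, or both $\CC^*$. In the last case Lemma \ref{lem:moebius} applies. In every case $\phi$ maps $C_i\cap\RR^{>0}$ into $\RR^{>0}$.

It follows that all weights are positive on the connected group
\[ A^+=\prod_{i\in J}\theta_i(C_i\cap\RR^{>0}). \]
Also, $A$ is the product of $A^+$ and a compact group. That compact group meets the image of $E$ trivially. Hence the image of $E$ in $A$ is $A^+$, and $R/E$ is compact.

\medskip
(2) We first show that $\fe$ is spanned by elements $X$ such that $\ad X$ has integer eigenvalues. On $C_i\cap\RR^{>0}$, each map $\phi$ above has the form $t\mapsto t^\lambda$. It suffices to see that $\lambda$ can be taken rational.

By Lemma \ref{lem:moebius}, we need only consider the case in which $C_i$ and $C_l$ are the positive parts of two interpreted real fields. Let $R^*\succeq R$ be definable in a real closed field. By Fact \ref{fact:fields}(2), the corresponding fields of $R^*$ are semialgebraically isomorphic to the ground field. The graph of $\phi$ becomes a one-dimensional semialgebraic subgroup of $\mathbb G_m^2$, so it lies in a proper algebraic subgroup. Thus $\phi(2)^b=2^a$ for some integers $a$ and $b\neq0$, and $\lambda=a/b$.

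\smallskip
Next we express the Jordan decomposition in the language of groups. Fix $n\geq\dim R,\dim R^*$. For $p\in\ZZ[x]$, consider the statement
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm J_p)$] for every $g$ with $p(\rho(g))^n=0$ there is an $s$ such that
\[ p(\rho(s))=0,\qquad(\rho(s^{-1}g)-1)^n=0,\qquad R=C_R(s)\,U. \]
\end{enumerate}
It is first-order by \eqref{eq:poly}. Suppose that it fails in $R$. Dimension and semialgebraic connectedness are definable in families. So, by Tarski's transfer principle, it fails in a connected solvable real semialgebraic group $R'$ of dimension at most $n$. We may also require $U'=[R',R']$ to be torsion-free, with the same bounds on width and class as $U$. The formulas then have the same meaning in $R'$.

The semialgebraic group $\Ad(R')$ is the identity component of its real Zariski closure. So it contains the unipotent part of each of its elements, and hence also the semisimple part. Given $g\in R'$ as in $(\mathrm J_p)$, choose $s$ so that $\Ad(s)$ is the semisimple part of $\Ad(g)$. The first two equations hold. The semisimple operator $\Ad(s)-1$ maps $\fr'$ into $\fu'$. Therefore $\fr'=\ker(\Ad(s)-1)+\fu'$, which gives the third equation. This contradiction proves $(\mathrm J_p)$ in $R$.

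\smallskip
Now let $X\in\fe$ be such that $\ad X$ has integer eigenvalues, and put $g=\exp((\log2)X)$. The eigenvalues of $\rho(g)$ are rational, so they are roots of a squarefree $p\in\ZZ[x]$. Take $s$ from $(\mathrm J_p)$. Then $\rho(s)$ is semisimple and $\fr=\ker(\Ad(s)-1)+\fu$. Hence $\Ad(s)$ is semisimple.

All weights agree on $s$ and $g$, so $s^k\in g^kN\subseteq E$ for some $k\geq1$. By Fact \ref{fact:triangular},
\[ \Ad(s^k)=\exp\big(k(\log2)\ad X'\big) \]
for some $X'\in\fe$. The operator $\ad X'$ is diagonalizable. In a triangularizing basis it has the same diagonal as $\ad X$. Thus $X'-X\in\fn$, and the group $\exp(\RR\ad X')$ is semialgebraic.

So $\Ad(E)$ is the product of the unipotent group $\Ad(N)$ and finitely many semialgebraic groups. By (1), $\Ad(R)$ is the product of $\Ad(E)$ and a compact group. It is therefore semialgebraic.
\end{proof}

\section{Abstract isomorphism and elementary equivalence}\label{sec:abstract}

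Tameness gave (B$'$), whereas Theorem \ref{thm:fixed} needs (B). We close this gap by changing the topology of the central torus.

\begin{lemma}\label{lem:retop}
Let $G$ satisfy \textup{(A)} and \textup{(B$'$)}. Then $G$ is abstractly isomorphic to a Lie group $G_1$ satisfying \textup{(A)} and \textup{(B)}, such that for every $\M$ condition \textup{(C$_\M$)} holds for $G$ if and only if it holds for $G_1$.
\end{lemma}

\begin{proof}
The finite group $F=G/G^0$ acts on $T_0=\ft_0/\Gamma$, where $\Gamma$ is the kernel of the exponential map. We have $\fw\cap\QQ\Gamma=0$, since otherwise $[R,R]$ would contain a circle by Lemma \ref{lem:E}. Choose a decomposition of $\QQ[F]$-modules
\[ \ft_0=\fw\oplus\QQ\Gamma\oplus Y. \]

We claim that $Y\cong\fw\oplus Y$. Let $e$ be a primitive central idempotent of $\QQ[F]$ with $e\ft_0\neq0$. As $\Gamma$ spans $\ft_0$, we have $e\QQ\Gamma\neq0$. So $e\ft_0/e\fw$ is a nonzero real vector space, and $eY$ is its quotient by a countable subgroup. Thus $eY$ and $e(\fw\oplus Y)$ are both sums of continuum many copies of the same simple module. This proves the claim. It follows that there is an $F$-equivariant abstract isomorphism
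\[ T_0\cong\fw\oplus(\QQ\Gamma/\Gamma\oplus Y)\cong\fw\times T_0 \]
that sends $\exp w$ to $(w,1)$ for $w\in\fw$. Let $C$ be the group $T_0$ with the Lie structure pulled back from $\fw\times T_0$. Let $T_1$ be the maximal torus of $C$.

Since $G$ acts on $\fg/[\fg,\fg]$ through $F$, there is a $G$-invariant ideal $\fb\supseteq[\fg,\fg]$ with $\fb+\ft_0=\fg$ and $\fb\cap\ft_0=\fw$. Let $B$ be its analytic subgroup. As abstract groups,
\[ G^0=(C\times B)/\Delta,\qquad\Delta=\{(x^{-1},x):x\in B\cap T_0\}. \]
The subgroup $B\cap T_0$ is closed in $B$ and has identity component $\exp\fw$. So its inclusion into $C$ is continuous, and $\Delta$ is closed. This gives $G^0$ a new connected Lie group structure. Conjugation by any element of $G$ is continuous on $C$ and on $B$. Hence the new structure extends to a Lie group $G_1$, with the same underlying group and the same components as $G$. Its Lie algebra is $\fg_1=\ft_1\oplus\fb$.

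The subgroup $C$ is closed and central in $G_1^0$. As Lie groups,
\[ G_1^0/C=B/(B\cap T_0)=G^0/T_0. \]
So $Z(G_1^0)/C=Z/T_0$ has finitely many components and contains no nontrivial torus. Therefore $G_1$ satisfies (A), and $T_1$ is the maximal torus of $Z(G_1^0)$. Since $[\fg_1,\fg_1]\subseteq\fb$, Lemma \ref{lem:E} gives (B).

Finally, both $\Ad(G^0)$ and $\Ad(G_1^0)$ are obtained from $\Ad(B)\subseteq\GL(\fb)$ by adding a trivial representation. This proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:abstract}
Suppose that $\M$ defines the exponential or that $\Lambda(\M)=\QQ$. For a Lie group $G$ with finitely many components, the following are equivalent.
\begin{enumerate}
\item $G$ is elementarily equivalent to a group definable in $\M$.
\item $G$ is abstractly isomorphic to a group definable in $\M$.
\item $G$ satisfies \textup{(A)}, \textup{(B$'$)} and \textup{(C$_\M$)}.
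\end{enumerate}
If $\M$ defines the exponential, they are also equivalent to the following.
\begin{enumerate}[resume]
\item $G$ is elementarily equivalent to a group definable in some o-minimal structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:retop} and Theorem \ref{thm:fixed} give $(3)\Rightarrow(2)$. The implications $(2)\Rightarrow(1)\Rightarrow(4)$ are trivial.

Assume (4). By Lemma \ref{lem:basic}, $G$ satisfies (A) and (B$'$), so only (C$_\M$) is in question. The group $G_1$ of Lemma \ref{lem:retop} has the same theory as $G$. Replacing $G$ by $G_1$, we may assume (B). Write $E=H\times T_0$ as in Lemma \ref{lem:E}. The radical $R$ is definable in the group $G$, so it is tame. By Theorem \ref{thm:tame}(1), $R/H$ is compact. If $\M$ defines the exponential, Theorem \ref{thm:fixed} now gives (C$_\M$).

It remains to prove $(1)\Rightarrow(3)$ when $\Lambda(\M)=\QQ$. We make the same reduction. By Corollary \ref{cor:powers}, $G$ is semialgebraically tame, and hence so is $R$. By Lemma \ref{lem:basic} and Theorem \ref{thm:tame}(2), the group $R$ satisfies condition (2) of Theorem \ref{thm:fixed}. So it satisfies condition (3) of that theorem. Apart from (A), that condition concerns only the radical. It therefore holds for $G$, and (C$_\M$) follows.
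\end{proof}

\begin{corollary}
Let $G$ be a Lie group with finitely many components. Suppose that $G$ has a faithful continuous finite-dimensional representation, or that $\dim T_0\leq1$. If $G$ is tame, then it has an $\RR_{exp}$-copy. If $G$ is elementarily equivalent to a real semialgebraic group, then it has a semialgebraic copy.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:abstract} and \ref{thm:fixed}, it suffices to check (B). In a faithful representation the closure of $[R,R]$ is unipotent, hence torsion-free. If $\dim T_0\leq1$, then (B$'$) forces $\fw=0$.
\end{proof}

In general, Lie isomorphism and abstract isomorphism give different classes.

\begin{example}
Let $H_3$ be the real Heisenberg group. Choose a lattice $\Gamma$ in the center $\RR^2$ of $H_3\times\RR$ that meets the line $[H_3,H_3]$ trivially. Put $G=(H_3\times\RR)/\Gamma$. Then $[G,G]$ is a dense line in a two-dimensional torus. So (B) fails, and $G$ has no $\M$-copy for any $\M$. But (A) and (B$'$) hold. The proof of Lemma \ref{lem:retop} shows that this four-dimensional group is abstractly isomorphic to the five-dimensional algebraic group $H_3\times\mathrm{SO}_2(\RR)^2$.
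\end{example}

Our last example shows that the hypothesis on $\M$ in Theorem \ref{thm:abstract} cannot be dropped, even for simply connected completely solvable groups. It uses a derivation to build an abstract isomorphism, a device familiar from \cite{BT}.

\begin{example}\label{ex:derivation}
For all but countably many $\lambda\in\RR$ there is a derivation $\partial$ of the field $\RR$ such that $\partial\lambda=1$ and $\partial(e^x)=e^x\partial x$ for all $x$ (see \cite{Ki}). Fix such a $\lambda$, and let $\M=\RR^{\QQ(\lambda)}$.

Let $\DD=\RR[\epsilon]/(\epsilon^2)$, with $e^{a+b\epsilon}=e^a(1+b\epsilon)$. The map
\[ \sigma(a+b\epsilon)=a+(b+\partial a)\epsilon \]
is a ring automorphism of $\DD$. It commutes with the exponential and sends $\lambda$ to $\lambda+\epsilon$. For $\mu\in\DD$ let $G_\mu=\DD^2\rtimes\DD$, where $t$ acts by $(x,y)\mapsto(e^tx,e^{\mu t}y)$. Applying $\sigma$ in each coordinate gives an abstract isomorphism $G_\lambda\cong G_{\lambda+\epsilon}$.

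Both groups are simply connected and completely solvable, with trivial center. The Lie algebra of $G_\lambda$ is $\QQ(\lambda)$-algebraic, so $G_\lambda$ has an $\M$-copy. In the Lie algebra of $G_{\lambda+\epsilon}$, an element outside the nilradical acts on the two factors of $\DD^2$ as multiplication by
\[ a+b\epsilon\qquad\text{and}\qquad\lambda a+(\lambda b+a)\epsilon, \]
with $a\neq0$. These operators are never both diagonalizable. By Theorem \ref{thm:fixed}, $G_{\lambda+\epsilon}$ has copies only in structures that define the exponential, and it fails (C$_\M$). Nevertheless it is abstractly isomorphic to a group definable in $\M$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BJO} E. Baro, E. Jaligot and M. Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

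\bibitem{BS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem{BT} A. Borel and J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).

\bibitem{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem{Co1} A. Conversano, \emph{Nilpotent groups, o-minimal Euler characteristic, and linear algebraic groups}, arXiv:1904.09738.

\bibitem{Co2} A. Conversano, \emph{A Jordan--Chevalley decomposition beyond algebraic groups}, arXiv:2203.02637.

\bibitem{CM} A. Conversano and M. Mamino, \emph{One Lie group to define them all}, arXiv:2010.10579.

\bibitem{COP} A. Conversano, A. Onshuus and S. Post, \emph{Real Lie groups and o-minimality}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2104.01484.

\bibitem{COS} A. Conversano, A. Onshuus and S. Starchenko, \emph{Solvable Lie groups definable in o-minimal theories}, arXiv:1506.08131.

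\bibitem{CP} A. Conversano and A. Pillay, \emph{Connected components of definable groups and o-minimality I}, Adv. Math. 231 (2012).

\bibitem{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. 14 (2014).

\bibitem{Ho} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011).

\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. 50 (1949).

\bibitem{Kh} E. I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem{Ki} J. Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. London Math. Soc. 42 (2010).

\bibitem{Ma} D. Marker, \emph{Semialgebraic expansions of $\mathbf C$}, Trans. Amer. Math. Soc. 320 (1990).

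\bibitem{Mi} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994).

\bibitem{Mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{On} A. Onshuus, \emph{Continuous isomorphisms between groups definable in o-minimal expansions of the real field}, arXiv:2302.04251.

\bibitem{OP} A. Onshuus and S. Post, \emph{A definability criterion for connected Lie groups}, arXiv:1910.11287.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, \emph{On groups and rings definable in o-minimal expansions of real closed fields}, Bull. London Math. Soc. 28 (1996).

\bibitem{PPS02} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Linear groups definable in o-minimal structures}, J. Algebra 247 (2002).

\bibitem{PS01} Y. Peterzil and S. Starchenko, \emph{Expansions of algebraically closed fields in o-minimal structures}, Selecta Math. (N.S.) 7 (2001).

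\bibitem{PS05} Y. Peterzil and S. Starchenko, \emph{On torsion-free groups in o-minimal structures}, Illinois J. Math. 49 (2005).

\bibitem{PSte} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999).

\bibitem{Pi} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988).

\end{thebibliography}

\end{document}
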